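\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathrm{d}}
\def\im{\mathrm{i}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\Per{\operatorname{Per}}
\def\ti{\tilde}
\def\l{\lambda}
\def\s{\sigma}

\begin{document}

\title[Closed space forms with flat normal bundle]{Closed space forms with flat
normal bundle and flat Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
U.~Pinkall realised every flat $2$-torus as a Hopf torus, and so as a Lagrangian
surface in $\C^2$. We determine all closed flat $n$-manifolds that admit an
isometric Lagrangian immersion into $\C^n$: they are the tori, with no condition
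on the lattice. No other closed flat manifold can be immersed with flat normal
bundle, in any codimension, and for $n\ge3$ not even conformally. It follows that
the closed space forms that occur as Euclidean submanifolds with flat normal
bundle are exactly the round spheres and the flat tori. The obstruction comes from
the monodromy of a Lax pair in the light-cone. The immersions are obtained by
dressing the vacuum of the $U(n)/O(n)$-system in folded co-ordinates.
\end{abstract}

\maketitle

\section{Introduction}

An immersion has \emph{flat normal bundle} if the curvature of its normal
connection vanishes; in Euclidean space this means that its shape operators
commute. An immersion $f:M^n\to\C^n$ is \emph{Lagrangian} if multiplication by
$\im$ maps tangent spaces onto normal spaces. The tangent and normal connections
are then isomorphic, so a flat Lagrangian submanifold has flat normal bundle. All
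manifolds in this paper are connected and all maps are $C^\infty$.

The local theory of such submanifolds is a part of soliton theory. Ferus and Pedit
\cite{FP} found a Lax pair for space forms with flat normal bundle. Flat
Lagrangian submanifolds are governed by Terng's $U(n)/O(n)$-system \cite{Te,TW},
and their Ribaucour transforms are described in \cite{DTo}. Donaldson and Terng
\cite{DT} treated conformally flat submanifolds with flat normal bundle by lifting
them to the light-cone, where they give solutions of a $U/K$-system and can be
dressed; see also \cite{DOV}. These methods produce local examples in abundance.
They leave open a global question: \emph{which closed manifolds of constant
curvature occur?}

For flat $2$-tori the answer is known. Every one is homothetic to a Hopf torus in
$S^3$ \cite{Pi}, and Hopf tori are Lagrangian. G\'alvez and Mira \cite{GM} found
further flat tori in $\R^4$ with flat normal bundle. For $n\geq 3$, the only
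lattices that we know to have been realised with flat normal bundle, in any
codimension, are those of products of circles and $2$-tori and of their finite
coverings. These form a set of measure zero. The general flat torus has isometric
immersions of other kinds \cite[1.B]{Gr}, but with no control of the normal
curvature. An immersion by characters $y\mapsto(a_ke^{\im k\cdot y})_k$, for
instance, has flat normal bundle only if its frequencies are pairwise parallel or
orthogonal. As for other flat manifolds, Tompkins \cite{To2} immersed a flat Klein
bottle in $\R^4$, with non-zero normal curvature, and the Klein bottle has
Lagrangian immersions if the metric is ignored. We answer the question completely.

\begin{thm}\label{main}
For a closed flat manifold $M^n$, $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $M$ has an isometric Lagrangian immersion into $\C^n$;
\item $M$ has an isometric immersion with flat normal bundle into some Euclidean
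space;
\item $M$ is a torus.
\end{enumerate}
For $n\ge3$ they are also equivalent to:
\begin{enumerate}
\item[(4)] $M$ has a conformal immersion with flat normal bundle into some sphere.
\end{enumerate}
\end{thm}

The codimension in (1) cannot be lowered, even for immersions that are merely
isometric \cite{To1}. The obstruction in Theorem \ref{main} holds for a much wider
class of manifolds. A group is \emph{residually torsion-free nilpotent} if each
element other than the identity survives in a torsion-free nilpotent quotient.

\begin{thm}\label{obstr}
The group $\pi_1(M)$ is residually torsion-free nilpotent in each of the following
cases:
\begin{enumerate}
\item $M^n$, $n\ge3$, is conformally flat with injective developing map, and has a
conformal immersion with flat normal bundle into a sphere;
\item $M^n$, $n\ge 2$, is complete, has constant curvature, and has an isometric
immersion with flat normal bundle into a Euclidean space.
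\end{enumerate}
\end{thm}

\begin{cor}\label{spaceforms}
A closed manifold of constant curvature and dimension $n\ge2$ has an isometric
immersion with flat normal bundle into some Euclidean space if and only if it is a
round sphere or a flat torus.
\end{cor}

The case of negative curvature is not new; see \cite{Mo1,Ni}. In positive
curvature, Moore \cite{Mo2} proved simple connectivity in codimension $n-1$, with
no hypothesis on the normal bundle.

The starting point for both theorems is the method of \cite{DT}: replace the
submanifold by a family of flat connections, and change it by dressing. For
Theorem \ref{obstr} we use the family to deform the holonomy of $M$ to the trivial
representation. For the existence part of Theorem \ref{main}, the difficulty is
that dressing must keep $n$ periods closed and yet change the lattice. We overcome
this with two devices.
\begin{enumerate}
\item[(a)] The curvature line co-ordinates are \emph{folded}: each runs back and
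forth over an interval. A dressing that is switched on during one such excursion
is undone on the way back, leaving only a Combescure transform.
\item[(b)] Dressings supported in overlapping folds do not commute. Their
commutator cancels exactly the periods created by a dressing that shears the
lattice.
\end{enumerate}
The integral form of dressing that we use is that of Gelfand--Levitan type, applied
to orthogonal co-ordinates by Zakharov \cite{Za}. Passing from a small set of
lattices to all lattices by finite coverings is a device also used in
\cite[1.C]{Gr}.

Section \ref{sec:cone} contains the proof of Theorem \ref{obstr} and its
consequences. In section \ref{sec:fold} we set up the folded system and show how
it yields Lagrangian tori. The dressing transformation is constructed in section
\ref{sec:dress}, and section \ref{sec:shear} uses it to reach every lattice.

\section{The light-cone and monodromy}\label{sec:cone}

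In this section we attach a polynomial family of flat connections to a conformally
flat submanifold with flat normal bundle. It is a form of the Lax pair of \cite{DT}
that needs neither a global flat lift nor principal co-ordinates; compare the
treatment of M\"obius-flat submanifolds in \cite{BC}.

\subsection*{The associated family}

Let $f:M^n\to\R^d$ have flat normal bundle $T^\perp M$, induced metric $g$, second
fundamental form $\alpha$ and shape operators $A_\xi$. Suppose that $n\ge3$ and $g$
is conformally flat, with Schouten endomorphism $S$, or that $g$ has constant
curvature $c$, and put $S=\frac c2\mathrm{Id}$. In both cases
\begin{equation}\label{eq:S}
\begin{gathered}
R(X,Y)Z=g(Y,Z)SX-g(X,Z)SY+g(SY,Z)X-g(SX,Z)Y,\\
(\nabla_XS)Y=(\nabla_YS)X.
\end{gathered}
\end{equation}
By the Gauss equation the Ricci endomorphism is a polynomial in the shape
operators. Hence $S$ commutes with every $A_\xi$.

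Give $V=\R F\oplus TM\oplus T^\perp M\oplus\R\hat F$ the Lorentzian metric in which
$F,\hat F$ are null, $(F,\hat F)=1$, and both are orthogonal to the other two
summands. For $\l\in\R$ define a metric connection by
\begin{align*}
D^\l_XF&=X,\qquad D^\l_X\hat F=(1-\l^2)SX,\qquad
D^\l_X\xi=\nabla^\perp_X\xi-\l A_\xi X,\\
D^\l_XY&=\nabla_XY+\l\alpha(X,Y)-(1-\l^2)g(SX,Y)F-g(X,Y)\hat F.
\end{align*}

\begin{lemm}\label{flat}
Every $D^\l$ is flat, and $D^1$ has trivial monodromy.
\end{lemm}

\begin{proof}
The curvature annihilates $F$ because $\nabla$ is torsion-free and $\alpha,S$ are
symmetric. Its $TM\to TM$ part is $R-\l^2R-(1-\l^2)R=0$, by the Gauss equation and
\eqref{eq:S}. Its $TM\to T^\perp M$ and $TM\to\R F$ parts vanish by the Codazzi
equations for $\alpha$ and $S$. Its $T^\perp M\to T^\perp M$ part is a combination
of $R^\perp$ and of commutators of shape operators. Its $T^\perp M\to\R F$ part is
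given by $\l(1-\l^2)[S,A_\xi]$. Both are zero, and the remaining parts vanish by
skew-symmetry.

For $\l=1$ the defining formulae are the frame equations of the lift
$F=o+f-\frac12|f|^2\hat F$ of $f$ to the light-cone of
$\R^{d+1,1}=\R^d\oplus\langle o,\hat F\rangle$, where $o,\hat F$ are constant null
vectors with $(o,\hat F)=1$. So $(V,D^1)$ is a trivial bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstr}]
In case (1), project stereographically from a point outside the image. This keeps
the normal bundle flat, so Lemma \ref{flat} applies in both cases. Let $\rho_\l$ be
the monodromy representation of $D^\l$ on $\Gamma=\pi_1(M)$. Each $\rho_\l(\gamma)$
is real analytic in $\l$, and $\rho_1$ is trivial.

We claim that $\rho_0$ is faithful. The subbundle $\R F\oplus TM\oplus\R\hat F$ is
$D^0$-parallel. Trivialising it over the universal cover $\ti M$ turns $F$ into an
equivariant isometric immersion of $\ti M$ into the light-cone of $\R^{n+1,1}$, and
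it suffices to see that $F$ is injective. In case (1) its projectivisation is a
developing map, which is injective by hypothesis. In case (2) the vector
$e=\hat F-\frac c2F$ is parallel and $(F,e)=1$. So $F$ is a local isometry from the
complete manifold $\ti M$ to a component of the section $(\,\cdot\,,e)=1$ of the
light-cone. That component is simply connected, so $F$ is injective.

Now let $\Gamma_k$ consist of the $\gamma$ with
$\rho_\l(\gamma)=\mathrm{Id}+O((\l-1)^k)$. These are normal subgroups,
$\Gamma_1=\Gamma$, and $[\Gamma,\Gamma_k]\subset\Gamma_{k+1}$. The coefficient of
$(\l-1)^k$ embeds $\Gamma_k/\Gamma_{k+1}$ in an additive group of real matrices.
Hence $\Gamma/\Gamma_k$ is torsion-free nilpotent. By analyticity,
$\bigcap_k\Gamma_k\subset\ker\rho_0=\{1\}$.
\end{proof}

\subsection*{Consequences for space forms}

\begin{proof}[Proof that (2) or (4) implies (3) in Theorem \ref{main}]
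By Bieberbach's theorem there is a $k\geq1$ such that $a^k$ and $b^k$ commute for
all $a,b\in\pi_1(M)$. Roots are unique in a torsion-free nilpotent group. In such a
quotient, therefore, $a^kba^{-k}=b$, and then $bab^{-1}=a$. By Theorem \ref{obstr},
$\pi_1(M)$ is abelian. Its translation subgroup is maximal abelian, so $M$ is a
torus.
\end{proof}

We have already seen that (1) implies (2), and (2) implies (4) by stereographic
projection. Only the implication from (3) to (1) remains, and it occupies the rest
of the paper.

\begin{proof}[Proof of Corollary \ref{spaceforms}]
The flat case is Theorem \ref{main}. If $c>0$ then $\pi_1(M)$ is finite, and so
trivial by Theorem \ref{obstr}. For $c<0$ we recall the classical argument. Let
$e_i$ be orthonormal principal directions, with dual forms $\omega_i$ and curvature
normals $v_i$. The Gauss equation gives $v_i\cdot v_j=c$ for $i\ne j$, so the
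vectors $\hat v_i=(v_i,\sqrt{-c})$ are non-zero and pairwise orthogonal. The
Codazzi equations then give $g(\nabla_{e_k}e_i,e_j)=0$ for distinct $i,j,k$, and
$e_j\log|\hat v_i|=g(\nabla_{e_i}e_i,e_j)$ for $j\neq i$. Thus the forms
$|\hat v_i|\omega_i$ are closed, and $\sum_i|\hat v_i|^2\omega_i^2$ is a flat
metric on $M$. A closed hyperbolic manifold carries no flat metric.
\end{proof}

\begin{rem}
A flat $n$-manifold in $S^{2n-1}$ automatically has flat normal bundle, by a
theorem of Cartan (see \cite{Mo1}). So the only closed flat manifolds that immerse
isometrically in $S^{2n-1}$ are tori.

A torsion-free nilpotent group with first Betti number at most one is cyclic. So a
closed hyperbolic manifold of dimension $n\ge3$ with $b_1\le1$ has no conformal
immersion with flat normal bundle, in any codimension.
\end{rem}

\section{The $U(n)/O(n)$-system on a folded torus}\label{sec:fold}

We now describe the data from which our tori are built. The dimension $n$ is fixed,
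and we put $N=10n+10$.

\subsection*{Folded co-ordinates}

Fix a smooth, even, $2$-periodic function $x:\R\to[0,1]$ that is non-decreasing on
$[0,1]$, vanishes on $[0,\frac13]$ and satisfies $x(1-t)=1-x(t)$. For $j\in\Z$ call
$I_j=[j-1,j+1]$ a \emph{well}: a \emph{crest} if $j$ is odd and a \emph{trough} if
$j$ is even. On a crest $x$ goes from $0$ to $1$ and back, on a trough from $1$ to
$0$ and back.

Let $\nu$ be the image under $x$ of Lebesgue measure on $[0,1]$. It is
\emph{symmetric}, that is, invariant under $y\mapsto1-y$, and has atoms of mass at
least $\frac13$ at $0$ and $1$. The integral
$\int e^{\im\l(y-1/2)}\,\D\nu(y)$ is therefore real, positive at $\l=0$ and
negative at $\l=2\pi$. Fix $\l_0>0$ with
\begin{equation}\label{eq:l0}
\int e^{\im\l_0y}\,\D\nu(y)=0.
\end{equation}

Let $T^m=(\R/N\Z)^m$, with co-ordinates $t_i$, and write $x_i=x(t_i)$,
$x_i'=x'(t_i)$. Suppose given smooth functions $\beta_{ij}=\beta_{ji}$, $i\neq j$,
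on $T^m$. We call $u:T^m\to\R^m$ a \emph{solution}, and $H:T^m\to\R^m$ a
\emph{weight}, if
\[
\partial_ju_i=x_j'\beta_{ij}u_j,\qquad\text{respectively}\qquad
\partial_jH_i=x_i'\beta_{ij}H_j,\qquad i\ne j .
\]
If $u$ is a solution then $x'u:=(x_i'u_i)$ is a weight. For a solution $u$ and a
weight $H$, the form $\sum_iu_iH_i\,\D t_i$ is closed. Its period around the $b$th
circle is denoted by $\Per_b(u,H)$. For solutions $u,w$ we write $\cD u=w$ if
\[
\partial_iu_i=x_i'\Bigl(w_i-\sum_{k\ne i}\beta_{ik}u_k\Bigr)\quad\text{for all }i.
\]
Where the $x_i$ are co-ordinates, $\cD u=\im\l u$ is the linear system of the Lax
pair of the $U(m)/O(m)$-system. If $\cD u=w$ and $\cD\hat u=\hat w$, then direct
differentiation gives
\begin{equation}\label{eq:lagr}
\D(u\cdot\hat u)=\sum_i(w_i\hat u_i+u_i\hat w_i)\,\D x_i .
\end{equation}

\subsection*{Profiles}

For $2\le c\le n$ and $\psi,\theta\in C^\infty[0,1]$, where $\psi$ vanishes to
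infinite order at $0$ and $\theta$ at $1$, define smooth functions on $\R/N\Z$ by
\[
A_c[\psi]=\psi(x)\,(\mathbf 1_{I_{10c+1}}-\mathbf 1_{I_{10c+5}}),\qquad
B_c[\theta]=\theta(x)\,(\mathbf 1_{I_{10c+2}}-\mathbf 1_{I_{10c+8}}).
\]
They will be used when the $c$th circle is added to the torus. For functions $p,q$
on $\R/N\Z$ put $[p,q]=\oint pq\,\D x$.

\begin{lemm}\label{pair}
We have $\oint A_c[\psi]\,\D t=\oint B_c[\theta]\,\D t=0$. Among the functions
$\phi(x)$, $A_c[\psi]$ and $B_c[\theta]$, all pairings vanish except
\[
[A_c[\psi],B_c[\theta]]=-\int_0^1\psi(y)\theta(y)\,\D y .
\]
\end{lemm}

\begin{proof}
The two wells in each definition are translates by an even integer, which gives the
first claim. A function of $x$ has zero integral against $\D x$ over a well, and
over the whole circle. Terms with different $c$ have disjoint supports. Finally,
$A_c[\psi]$ and $B_c[\theta]$ overlap only in $[10c+1,10c+2]$, where $x$ runs from
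$1$ to $0$.
\end{proof}

An \emph{$m$-profile} is an $m$-tuple $p=(p_1(t_1),\dots,p_m(t_m))$ of the form
\[
p_a=\phi_a(x)+\sum_{c=m+1}^n\bigl(A_c[\psi_{ac}]+B_c[\theta_{ac}]\bigr),
\qquad\phi_a\in C^\infty[0,1].
\]
We call $(\phi_a)$ its \emph{regular part}. The space $\cS_m$ of $m$-profiles
carries the $C^\infty$ topology of the functions $\phi_a,\psi_{ac},\theta_{ac}$.
Differentiating these functions defines an operator $D$ on $\cS_m$, with
$\partial_ap_a=x_a'(Dp)_a$.

\begin{defn}
A \emph{model} of dimension $m\le n$ consists of functions $\beta_{ij}$ on $T^m$ as
above, a weight $H$ with all $H_i>0$, a continuous linear map
$L:\cS_m\to C^\infty(T^m,\R^m)$, and finite symmetric signed measures $\kappa_{ab}$
on $[0,1]$ with $\int e^{\im\l_0y}\,\D\kappa_{ab}=0$, such that for all
$p,q\in\cS_m$:
\begin{enumerate}
\item[(M1)] $Lp$ is a solution and $\cD Lp=LDp$;
\item[(M2)] $Lp=p$ on the cube $Q=[0,1]^m$;
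\item[(M3)] $\Per_b(Lp,x'Lq)=[p_b,q_b]$;
\item[(M4)] $\Per_b(Lp,H)=\sum_a\int\phi_a\,\D\kappa_{ab}$, where $(\phi_a)$ is the
regular part of $p$.
\end{enumerate}
Its \emph{lattice} is the subgroup of $\R^m$ generated by the vectors
$(\kappa_{ab}([0,1]))_{a=1}^m$, for $1\le b\le m$.
\end{defn}

For any $h>0$, the choice $L=\mathrm{Id}$, $H=h$, $\kappa_{11}=Nh\nu$ is a model of
dimension one with lattice $Nh\Z$. This follows from \eqref{eq:l0} and Lemma
\ref{pair}.

\begin{thm}\label{model}
The lattice $\Lambda$ of a model is discrete of rank $m$, and $\R^m/\Lambda$ has an
isometric Lagrangian immersion into $\C^m$.
\end{thm}

\begin{proof}
Extend $L$ complex linearly. For $\l\in\R$ let $e^a$ be the image under $L$ of the
profile whose $a$th entry is $e^{\im\l x}$ and whose other entries vanish. By (M1),
$\cD e^a=\im\l e^a$. Together with the equations for a solution, this says that
$\partial_je^a=x_j'M_je^a$ for skew-Hermitian matrices $M_j$. By (M2) the matrix
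$(e_i^a)$ is the identity at $t=0$. It is therefore unitary everywhere, and real
orthogonal if $\l=0$.

Define $f_\l:\R^m\to\C^m$ by $\D f_\l^a=\sum_ie^a_iH_i\,\D t_i$. The vectors
$H_i^{-1}\partial_if_\l$ form a unitary frame. So $f_\l$ is a Lagrangian immersion,
and its induced metric $\sum_iH_i^2\D t_i^2$ does not depend on $\l$. By (M4), the
period of $f_\l^a$ around the $b$th circle is $\int e^{\im\l y}\,\D\kappa_{ab}$. In
particular $f_{\l_0}$ descends to $T^m$.

The metric is periodic, hence complete, so the local isometry $f_0:\R^m\to\R^m$ is
a diffeomorphism. Its periods are the generators of $\Lambda$. It therefore induces
an isometry $T^m\to\R^m/\Lambda$, and $f_{\l_0}\circ f_0^{-1}$ is the required
immersion.
\end{proof}

\section{Dressing over a well}\label{sec:dress}

We extend data on $T^m$ to $T^m\times I$, where $I$ is a well in a new direction
$t_0$. The extension is a product near both ends of $I$, but the weights at the two
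ends differ.

Let $\beta$ be given on $T^m$, and let $\eta=\pm1$. A \emph{wave of type $\eta$
based at $o\in T^m$} is a smooth family of solutions $\s(r)$, $r\in[0,1]$, such that
\[
\cD\s=-\eta\,\partial_r\s,\qquad\s(0)=0,\qquad
\s(r)\text{ vanishes at $o$ for every }r.
\]
A weight $C$ is \emph{compatible} with $\s$ if $\Per_b(\s(r),C)=0$ for all $b$ and
$r$. A solution $u$ is compatible with $\s$ if $x'u$ is. Given $h>0$, we write
$\bar\s=2h\int\s(r)\,\D\nu(r)$.

\begin{lemm}\label{dress}
Let $\s$ be a wave of type $\eta$ based at $o$, sufficiently small in the uniform
norm. Suppose that a weight $H$ and all the solutions $\s(r')$ are compatible with
$\s$. Let $I$ be a crest if $\eta=1$ and a trough if $\eta=-1$. Then on
$T^m\times I$ there are symmetric $\ti\beta_{ij}$, a weight $\ti H$, and a
continuous linear map $(u,\phi)\mapsto\ti u$, from pairs of a compatible solution
and a function $\phi\in C^\infty[0,1]$ to solutions, with these properties.
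\begin{enumerate}
\item If $u,w$ are compatible and $\cD u=w$, then $\cD\ti u=\ti w$, where $\ti w$ is
the image of $(w,\phi')$.
\item Near both ends of $I$ we have $\ti\beta_{ij}=\beta_{ij}$ for $i,j\geq1$,
$\ti\beta_{i0}=0$ and $\ti u=(u,\phi(x_0))$. Near the initial end $\ti H=(H,h)$, and
near the final end $\ti H=(H+\eta x'\bar\s,h)$.
\item Along $\{o\}\times I$ we have $\ti u_0=\phi(x_0)$ and $\ti H_0=h$.
\item $\ti H-(H,h)\to0$ uniformly as $\s\to0$ uniformly, for bounded $H$ and fixed
$h$.
\end{enumerate}
\end{lemm}

\begin{proof}
Replacing $(x,\beta)$ by $(1-x,-\beta)$ preserves solutions and weights, changes
the signs of $\cD$ and $x'$, and exchanges crests with troughs. So we may assume
that $\eta=1$. Put $s=x_0$. Below, $i,j,k\geq1$, and $\int$ without limits means
integration from $0$ to $s$ in the variable $r$ or $r'$.

\emph{The integral equation.} For a compatible weight $C$, let $\Omega(C)(r)$ be the
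primitive of $\sum_i\s_i(r)C_i\,\D t_i$ on $T^m$ that vanishes at $o$. Put
$P(r,r')=\Omega(x'\s(r'))(r)$. This kernel is symmetric, and
\[
\partial_jP(r,r')=x_j'\s_j(r)\s_j(r'),\qquad P(r,0)=0 .
\]
As $\s$ is small, $|P|<\frac12$. For smooth $Z$, the equation
\begin{equation}\label{eq:GL}
Z^*(r)-\int P(r,r')Z^*(r')\,\D r'=Z(r),\qquad r\in[0,1],
\end{equation}
then has a unique solution $Z^*$, which is smooth in $(t,s,r)$. By symmetry of $P$,
$\int Z_1^*Z_2=\int Z_1Z_2^*$. Hence $\pi=P(\cdot,s)^*$ satisfies
\begin{equation}\label{eq:pi}
\s_i(s)+\int\s_i\pi=\s_i^*(s).
\end{equation}

\emph{Solutions.} Put $\Gamma_{ij}=\int\s_i\s_j^*=\Gamma_{ji}$ and
$Z=\phi+\Omega(x'u)$, and let $\zeta=Z^*$. Define
\[
\ti\beta_{ij}=\beta_{ij}+\Gamma_{ij},\qquad\ti\beta_{i0}=\s_i^*(s),\qquad
\ti u_i=u_i+\int\s_i\zeta,\qquad\ti u_0=\zeta(s).
\]
Differentiating \eqref{eq:GL} gives
\begin{equation}\label{eq:dzeta}
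\partial_j\zeta=x_j'\ti u_j\s_j^*,\qquad\partial_s\zeta=\zeta(s)\pi .
\end{equation}
The first equation yields $\partial_j\ti u_0=x_j'\ti\beta_{j0}\ti u_j$, and
$\partial_j\ti u_i=x_j'\ti\beta_{ij}\ti u_j$ for $i\ne j$. The second, with
\eqref{eq:pi}, yields $\partial_s\ti u_i=\ti\beta_{i0}\ti u_0$. So $\ti u$ is a
solution.

\emph{Proof of (1).} Since $\s$ vanishes at $o$, \eqref{eq:lagr} gives
\[
\Omega(x'w)=\partial_r\Omega(x'u)+u\cdot\s,\qquad
(\partial_r+\partial_{r'})P=-\s(r)\cdot\s(r').
\]
Differentiate $Z=\zeta-\int P\zeta$ in $r$, use the second identity and integrate
by parts:
\[
\partial_rZ=\partial_r\zeta-\int P\,\partial_{r'}\zeta+\zeta(s)P(\cdot,s)
+\sum_k(\ti u_k-u_k)\s_k .
\]
By the first identity, the function that plays the role of $\zeta$ for the pair
$(w,\phi')$ is therefore
\[
\omega=(\partial_rZ+u\cdot\s)^*=\partial_r\zeta+\zeta(s)\pi+\sum_k\ti u_k\s_k^* .
\]
Setting $r=s$ and using \eqref{eq:dzeta}, we obtain
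$\ti w_0=\partial_s\ti u_0+\sum_k\ti\beta_{0k}\ti u_k$. This is the required
equation in the direction $t_0$.

In the direction $t_i$, we use $\cD\s=-\partial_r\s$ and \eqref{eq:dzeta}, and
integrate by parts:
\[
\partial_i\ti u_i=x_i'\Bigl(w_i-\sum_{k\ne i}\beta_{ik}\ti u_k-\s_i(s)\ti u_0
+\int\s_i\,\partial_r\zeta+\Gamma_{ii}\ti u_i\Bigr).
\]
On the other hand, the formula for $\omega$ and \eqref{eq:pi} give
\[
\ti w_i=w_i+\int\s_i\,\partial_r\zeta+(\s_i^*(s)-\s_i(s))\ti u_0
+\sum_k\Gamma_{ik}\ti u_k .
\]
Together these say that $\partial_i\ti u_i=x_i'(\ti w_i-\sum_{k\ne i}
\ti\beta_{ik}\ti u_k-\ti\beta_{i0}\ti u_0)$, which proves (1).

\emph{The weight.} Let $t_*$ be the initial point of $I$. For each $t_0\in I$,
\[
C=H+h\,x'\int_{t_*}^{t_0}\s(x(\tau))\,\D\tau
\]
is a compatible weight on $T^m$. Define
\[
\xi=\Omega(C)^*,\qquad\ti H_i=C_i+x_i'\int\s_i\xi,\qquad\ti H_0=h+x_0'\xi(s).
\]
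We have $\partial_0\Omega(C)=hP(\cdot,s)$, so differentiating \eqref{eq:GL} gives
\[
\partial_j\xi=\ti H_j\s_j^*,\qquad\partial_0\xi=\ti H_0\pi .
\]
The first equation yields $\partial_j\ti H_0=x_0'\ti\beta_{0j}\ti H_j$, and
$\partial_j\ti H_i=x_i'\ti\beta_{ij}\ti H_j$ for $i\neq j$. The second yields
\[
\partial_0\ti H_i=x_i'\ti H_0\Bigl(\s_i(s)+\int\s_i\pi\Bigr)
=x_i'\ti\beta_{i0}\ti H_0 .
\]
So $\ti H$ is a weight.

Near the ends of $I$ we have $s=0$ and $\s(s)=0$, while
$h\int_I\s(x(\tau))\,\D\tau=\bar\s$. This gives (2). At $o$, all the $\Omega$'s
vanish, which gives (3). Property (4) is clear from the formulae.
\end{proof}

\section{Shearing the lattice}\label{sec:shear}

We now add one circle to a model, using four wells. The new generator of the
lattice is not orthogonal to the old ones.

\begin{thm}\label{step}
Let $\Lambda'$ be the lattice of a model of dimension $m<n$, and let $h>0$. For all
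sufficiently small $v\in\R^m$ there is a model of dimension $m+1$ whose lattice is
generated by $\Lambda'\times\{0\}$ and $(v,Nh)$.
\end{thm}

\begin{proof}
The new direction is given the index $0$ until the end of the proof.

\emph{Step 1: the waves.} The measure $\nu$ is a non-zero multiple of $\delta_0$
plus a measure on $(0,1]$. The latter has arbitrarily small mass for the weight
$e^{-ky}$ when $k$ is large. A Neumann series therefore gives a locally finite
signed measure $\nu^{-1}$ on $[0,\infty)$ with $\nu*\nu^{-1}=\delta_0$.

Choose $\vartheta\in C_c^\infty(0,\frac12)$, symmetric about $\frac14$, with
integral $1$. Put
\[
\chi_1=\vartheta+\l_0^{-2}\vartheta'',\qquad\chi=\vartheta*\chi_1 .
\]
Then $\chi\in C_c^\infty(0,1)$ is symmetric about $\frac12$, $\int\chi=1$ and
$\int e^{\im\l_0y}\chi(y)\,\D y=0$. Define smooth functions on $\R$, vanishing on
$(-\infty,0]$, by
\[
F_a=-\frac{v_a}{2h}\,\chi*\nu^{-1},\qquad
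G_b=\frac1{4h^2}\sum_av_a\,\chi_1*\kappa_{ab}*\nu^{-1}*\nu^{-1}.
\]
They are chosen so that
\begin{equation}\label{eq:key}
2hF_a*\nu=-v_a\chi,\qquad\sum_aF_a*\kappa_{ab}+2h\,\vartheta*G_b*\nu=0 .
\end{equation}
Let $\epsilon=|v|^{1/2}$; if $v=0$, take all the profiles below to be zero. For
$r\in[0,1]$ define $m$-profiles by
\begin{align*}
U^+_a(r)&=F_a(r+x-1),&A_a(r)&=\epsilon\,A_{m+1}[\vartheta(r+\cdot-1)],\\
U^-_a(r)&=F_a(r-x),&B_a(r)&=\epsilon^{-1}B_{m+1}[G_a(r-\cdot)].
\end{align*}
They are $O(\epsilon)$ in $\cS_m$, and vanish for $r=0$. On $U^+$ and $A$ we have
$D=\partial_r$, and on $U^-$ and $B$ we have $D=-\partial_r$. Put
\[
p^1=A,\qquad p^2=B+U^-,\qquad p^3=-A+U^+,\qquad p^4=-B,\qquad\s^k=Lp^k .
\]
The profiles $A,B$ vanish on $Q$, while $U^-$ vanishes at $o^+=(1,\dots,1)$ and
$U^+$ at $o^-=(0,\dots,0)$. By (M1) and (M2), $\s^k$ is a wave of type
$\eta_k=(-1)^k$. We base $\s^1,\s^2$ at $o^+$, and $\s^3,\s^4$ at $o^-$.

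By (M3) and Lemma \ref{pair}, each $\s^k(r')$ is compatible with $\s^k$, because no
$p^k$ contains both $A$ and $B$. For the same reason $Lp$ is compatible with every
$\s^k$ whenever $p\in\cS_m$ has no terms with $c=m+1$.

\emph{Step 2: the periods cancel.} Define weights by $H^1=H$ and
$H^{k+1}=H^k+\eta_kx'\bar\s^k$. Use the bar for profiles as for waves. Since $\nu$
and $\chi$ are symmetric, \eqref{eq:key} gives
\[
\bar U^+_a=2h(F_a*\nu)(x)=-v_a\chi(x)=2h(F_a*\nu)(1-x)=\bar U^-_a .
\]
Hence
\[
H^2=H-x'L\bar A,\quad H^3=H+x'L(-\bar A+\bar B+\bar U^-),\quad
H^4=H+x'L\bar B,\quad H^5=H .
\]
We claim that $H^k$ is compatible with $\s^k$. For $k=1,4$ this follows from (M3),
(M4) and Lemma \ref{pair}, since $p^1$ and $p^4$ have no regular part. For $k=2,3$,
Lemma \ref{pair} gives
\[
[A_b(r),B_b(r')]=-\int_0^1\vartheta(r+y-1)\,G_b(r'-y)\,\D y
=-(\vartheta*G_b)(r+r'-1).
\]
The integral may be taken over $\R$ here, because $r,r'\le1$. Therefore
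\[
[A_b(r),\bar B_b]=[B_b(r),\bar A_b]=-2h(\vartheta*G_b*\nu)(r).
\]
The measures $\kappa_{ab}$ are symmetric, so (M4) gives
\[
\Per_b(LU^\pm(r),H)=\sum_a(F_a*\kappa_{ab})(r).
\]
For both $k=2$ and $k=3$ we conclude that
\[
\Per_b(\s^k(r),H^k)=\sum_a(F_a*\kappa_{ab})(r)+2h(\vartheta*G_b*\nu)(r),
\]
and this is zero by \eqref{eq:key}.

\emph{Step 3: the new model.} In the circle $t_0\in\R/N\Z$ take the wells
$I_2,I_5,I_8,I_{11}$. They are disjoint, and are a trough, a crest, a trough and a
crest. Let $p=(p',p_0)$ be an $(m+1)$-profile, where $p'=(p_1,\dots,p_m)$. Then $p'$
has no terms with $c=m+1$, and on the four wells $p_0$ equals its regular part
$\phi_0(x_0)$.

Over the $k$th well, apply Lemma \ref{dress} to $\s^k$ and $H^k$, and let $\ti Lp$
be the image of $(Lp',\phi_0)$. Outside the wells put
\[
\ti\beta_{ij}=\beta_{ij},\qquad\ti\beta_{i0}=0,\qquad\ti Lp=(Lp',p_0),\qquad
\ti H=(H^k,h),
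\]
where $k-1$ is the number of wells already passed. By Lemma \ref{dress}(2) and
$H^5=H^1$, these data are smooth on $T^{m+1}$. By Lemma \ref{dress}(4), $\ti H>0$
when $v$ is small. Property (M1) follows from Lemma \ref{dress}(1). Property (M2)
holds because $[0,1]$ does not meet the interiors of the wells.

The periods around the old circles can be computed at $t_0=0$, and so are
unchanged. For the new circle we use the following closed path:
\begin{itemize}
\item from $t_0=0$ to $t_0=6$, with $t=o^+$;
\item from $o^+$ to $o^-$ along the diagonal of $Q$, with $t_0=6$;
\item from $t_0=6$ to $t_0=N$, with $t=o^-$;
\item from $o^-$ to $o^+$ along the diagonal of $Q$, with $t_0=N$.
\end{itemize}
It crosses each well at the base point of the corresponding wave. By Lemma
\ref{dress}(3), $(\ti Lp)_0=p_0$ and $\ti H_0=h$ along the first and third segments.

For $\Per_0(\ti Lp,x'\ti Lq)$ the two diagonal segments cancel, leaving
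$[p_0,q_0]$. This proves (M3). For $\Per_0(\ti Lp,\ti H)$, the weight on the second
segment is $H^3$ and that on the fourth is $H$. By (M2), $H^3_a=H_a-x_a'v_a\chi(x_a)$
on $Q$. Hence
\[
\Per_0(\ti Lp,\ti H)=Nh\int\phi_0\,\D\nu+\sum_{a=1}^mv_a\int_0^1\phi_a\chi\,\D y .
\]
So (M4) holds with the old $\kappa_{ab}$ together with
\[
\kappa_{00}=Nh\nu,\qquad\kappa_{a0}=v_a\chi\,\D y,\qquad\kappa_{0b}=0
\qquad(1\le a,b\le m).
\]
These measures are symmetric and annihilate $e^{\im\l_0y}$. On renaming the index
$0$ as $m+1$, the new generator of the lattice is $(v,Nh)$.
\end{proof}

\begin{proof}[Proof that (3) implies (1) in Theorem \ref{main}]
We show by induction on $m\le n$ that for every lattice $\Lambda\subset\R^m$ there
is an integer $k\ge1$ such that $k\Lambda$ is, after an orthogonal transformation,
contained in the lattice of a model. The case $m=1$ was noted in section
\ref{sec:fold}.

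Let $\Lambda\subset\R^{m+1}$. After an orthogonal transformation, $\Lambda$ is
generated by a lattice $\Lambda_0\subset\R^m\times\{0\}$ and a vector $(y,\ell)$
with $\ell>0$. By induction, after replacing $\Lambda$ by an integer multiple and
making a further orthogonal transformation of $\R^m$, we may suppose that
$\Lambda_0$ lies in the lattice $\Lambda'$ of a model. Put $h=\ell/N$. For each
integer $j\geq1$ choose $y_j\in\Lambda'$ nearest to $jy$. Then $v=y-y_j/j$ tends to
$0$ as $j\to\infty$. For large $j$, Theorem \ref{step} gives a model whose lattice
$\Lambda_1$ is generated by $\Lambda'$ and $(v,\ell)$. Since
$j(y,\ell)=j(v,\ell)+(y_j,0)$, we have $j\Lambda\subset\Lambda_1$. This completes
the induction.

Now let $M=\R^n/\Lambda$, and take a model whose lattice $\Lambda_1$ contains
$k\Lambda$. Compose the covering $\R^n/k\Lambda\to\R^n/\Lambda_1$ with the immersion
of Theorem \ref{model}, and rescale by $1/k$. The result is an isometric Lagrangian
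immersion of $M$ into $\C^n$.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{model}, $\operatorname{tr}M_j=\im\l$. The Lagrangian
angle of our immersion is thus $\l_0\sum_jx_j$, which is single-valued, and the
Maslov class vanishes. The construction gives neither embeddings nor real analytic
immersions. We do not know which lattices can be realised under either of these
further conditions when $n\ge3$.
\end{rem}

\end{document}
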